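\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\dist}{\operatorname{dist}_w}
\newcommand{\diam}{\operatorname{diam}_w}
\newcommand{\flood}{\operatorname{flood}_w}
\newcommand{\tod}{\stackrel{d}{\longrightarrow}}
\newcommand{\tiny@}{}
\newcommand{\Oinf}{O(n^{-\infty})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}{Condition}
\numberwithin{equation}{section}

\begin{document}

\title{Limit Laws for Flooding and Diameter in Weighted Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
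\maketitle

\begin{abstract}
We consider random graphs with given degrees and independent exponential edge weights. Their weighted flooding time and weighted diameter are known up to an error $o(\log n)$. For the configuration model we determine both up to a bounded error, for any minimum degree and with no moment assumption beyond the mean. We find their limit distributions whenever the second moment of the degrees converges to that of the limiting degree law, finite or not. In the finite case the results hold for simple graphs, including sparse Erd\H{o}s--R\'enyi graphs.

For random regular graphs this proves a conjecture of Bhamidi and van der Hofstad, and gives the limit law of the time taken by asynchronous push broadcast.
\end{abstract}

\section{Introduction}

A message released at one node of a network, and relayed along every link, reaches each node by the fastest available path. When the links carry random delays, the time needed to inform everybody from a typical source is the weighted flooding time. From the worst source it is the weighted diameter. These quantities measure the speed of flooding and gossip protocols, for which sparse random graphs with exponential delays are a standard model. Both are decided by a few poorly connected nodes. The subject of this paper is their fluctuations.

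On the complete graph, Janson \cite{J99} found the first-order behavior of both quantities and the limit law of the flooding time. Bhamidi and van der Hofstad \cite{BH} found the limit law of the diameter. For sparse graphs, the fluctuations of the distance between two typical vertices were obtained by Bhamidi, van der Hofstad and Hooghiemstra \cite{BHH10,BHH17}. Less is known about the extremes. Ding, Kim, Lubetzky and Peres \cite{DKLP} determined the diameter of a random regular graph up to $O(\log\log n)$. Amini, Draief and Lelarge \cite{ADL} gave the first order of the flooding time and diameter for general degree sequences with minimum degree at least three. Amini and Lelarge \cite{AL} allowed any minimum degree, and Mountford and Saliba \cite{MS} allowed weights with an exponential tail when the minimum degree is at least three. The last two papers assume a bounded $(2+\varepsilon)$-th moment of the degrees, and the error in all three is $o(\log n)$. Bhamidi and van der Hofstad \cite{BH} conjectured that the centered diameter of a random $r$-regular graph has a limit law, and that this law tends to the one for the complete graph as $r\to\infty$.

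We prove both parts of this conjecture, as a case of a theorem that covers every minimum degree and also degrees of infinite variance. We follow \cite{DKLP,ADL} in growing two balls until they meet, and \cite{BHH17} in approximating their collisions by a Poisson process. The description of the diameter through a Poisson family of remote vertices comes from \cite{BH} and, for unweighted graphs, from Riordan and Wormald \cite{RW}. The main new step is a tail bound for the growth time of a ball that is sharp up to a constant factor at probabilities of order $1/n$. It uses only generating functions, which is why no higher moments are needed.

Section~\ref{se:res} states the results and Section~\ref{se:br} specializes them to regular graphs and to broadcasting. Section~\ref{se:proof} proves them from three propositions, whose proofs are in the Appendix.

\section{Models and Results}\label{se:res}

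Give the edges of a graph independent exponential weights of mean one, and let $\dist(u,v)$ be the least weight of a path from $u$ to $v$. The weighted diameter $\diam$ is the largest finite distance between two vertices. The weighted flooding time $\flood$ is the largest finite distance from a uniformly chosen vertex $a$. We write $\cC$ for the component with the most edges, and w.h.p.\ for ``with probability tending to one''.

\subsection{Configuration model.}

Let $d_1,\dots,d_n$ be positive integers, depending on $n$, with even sum $m$ and maximum $\Delta_n$. Let $u_k$ be the number of them equal to $k$. The multigraph $G^*$ is formed by giving vertex $i$ a set of $d_i$ half-edges and matching all half-edges uniformly at random. Conditioned on being simple, it is the uniform graph $G$ with these degrees.

\begin{condition}\label{c1}
There is a probability distribution $(p_k)$ such that
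\begin{itemize}
\item[(i)] $u_k/n\to p_k$ for every $k$, and $m/n\to\lambda:=\sum_k kp_k<\infty$;
\item[(ii)] $\nu:=\lambda^{-1}\sum_k k(k-1)p_k\in(1,\infty]$;
\item[(iii)] $d:=\min_i d_i$ does not depend on $n$, and $p_d>0$.
\end{itemize}
\end{condition}

This will suffice for a bounded error. For the limit laws we add the following.

\begin{condition}\label{c2}
$\nu_n:=m^{-1}\sum_i d_i(d_i-1)\to1+\alpha$ for some $\alpha\in(0,\infty]$. If $\alpha<\infty$, then $\Delta_n=o(\sqrt n)$.
\end{condition}

Given Condition~\ref{c1}, Condition~\ref{c2} holds with $\alpha=\nu-1$ whenever $\nu_n\to\nu$. In particular it is automatic when $\nu=\infty$. We pass from $G^*$ to $G$ with two results of Janson \cite{J09}: $\PP(G^*\text{ is simple})$ stays away from zero if $\nu_n$ is bounded, and if $\Delta_n=o(\sqrt m)$ then
\begin{equation}\label{simple}
\PP(G^*\text{ is simple})=\exp(-\nu_n/2-\nu_n^2/4)+o(1).
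\end{equation}

Put $q_k^{(n)}=(k+1)u_{k+1}/m$ and $f_n(x)=\sum_k q^{(n)}_kx^k$. Let $\xi_n$ be the smallest fixed point of $f_n$ in $[0,1]$, and set
\[
\gamma_n=1-f_n'(\xi_n),\qquad \rho_n=d\gamma_n .
\]
Define $q_k,f,\xi,\gamma,\rho$ in the same way from $q_k=(k+1)p_{k+1}/\lambda$. They are the limits of the quantities above, and $\xi<1$, $\gamma>0$. If $d\ge2$ then $\xi=0$ and $\gamma=1-q_1$, so $\rho=d$ when $d\geq 3$. Finally let $g(x)=\sum_kp_kx^k$.

\subsection{Weighted flooding time and diameter.}

For $\xi_n<x<1$ define
\[
\Phi_n(x)=\frac{\log(x-\xi_n)}{\gamma_n}+\int_{\xi_n}^x\Big(\frac1{y-f_n(y)}-\frac1{\gamma_n(y-\xi_n)}\Big)dy ,
\]
a primitive of $1/(x-f_n(x))$. The centering constants are
\[
c_n=\Phi_n(1-m^{-1/2}),\qquad t_n=\frac{\log n}{\rho_n}.
\]
Define $\Phi$ likewise from $f$. Let $\theta(s)=\Phi^{-1}(-s)$, with $\theta(s)=1$ if $-s\ge\Phi(1-)$.

We now describe the limits. Throughout, $E$ is a standard exponential variable independent of anything it is combined with, and $\Lambda$ is a standard Gumbel variable. Terms with a factor $1/\alpha$, including $\alpha^{-1}\log\alpha$, are zero when $\alpha=\infty$. Let $X=\alpha^{-1}\log(\alpha E)$, and let $Y_0$ have the law determined by
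\[
\PP\big(Y_0+\alpha^{-1}\log E>s\big)=\frac{g(\theta(s))-g(\xi)}{1-g(\xi)},\qquad s\in\RR .
\]
For $\alpha<\infty$ this prescribes the Laplace transform of $e^{-\alpha Y_0}$; existence is shown in Section~\ref{se:bp}. Put
\[
\kappa=\begin{cases}p_1\exp\Big(-\displaystyle\int_0^\xi\frac{f'(\xi)-f'(y)}{f(y)-y}\,dy\Big),&d=1,\\[2mm] \gamma p_d,&d\ge2,\end{cases}
\qquad
\kappa'=\begin{cases}\dfrac{\kappa}{\Gamma(1+\rho/\alpha)},&d\ne2,\\[3mm] \dfrac{\lambda\gamma}{2\,\Gamma(1+\gamma/\alpha)^2},&d=2.\end{cases}
\]
Let $U_1>U_2>\cdots$ be a Poisson process with mean number $\kappa'e^{-\rho y}$ of points in $(y,\infty)$. If $d\ne2$, let $J_{ij}$, $i<j$, be copies of $X$. If $d=2$, let
\begin{equation}\label{J}
J_{ij}=\max_{x\in\Pi_i,\ x'\in\Pi_j}\ \min_{\omega,\omega'\in\{-1,1\}}\big(\omega x+\omega'x'+X_{ij}^{\omega\omega'}\big),
\end{equation}
where the $\Pi_i$ are Poisson processes of rate $q_1$ on $\RR$ and the $X_{ij}^{\omega\omega'}$ are copies of $X$. All these ingredients are independent.

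\begin{theorem}\label{main}
Assume Condition~\ref{c1}. The following hold in $G^*$.
\begin{itemize}
\item[(a)] $\diam=2c_n+2t_n+O_P(1)$, and $\flood=2c_n+t_n+O_P(1)$ on the event $a\in\cC$.
\item[(b)] Under Condition~\ref{c2},
\[
\diam-2c_n-2t_n\tod\ \Xi:=\max_{i<j}\,(U_i+U_j+J_{ij}),
\]
which is almost surely finite. Conditionally on $a\in\cC$,
\[
\flood-2c_n-t_n\tod\ Y_0+\frac{\log\alpha}{\alpha}+\frac{\Lambda+\log\kappa}{\rho},
\]
with $Y_0$ and $\Lambda$ independent.
\end{itemize}
In the simple graph $G$, part (a) holds if $\nu_n$ is bounded, and part (b) holds if $\alpha<\infty$.
\end{theorem}

Here $c_n$ is the time a ball needs to reach size $\sqrt m$, at which two balls are likely to meet. The most remote places in the graph lose a further time $t_n+U_i$. They are single vertices when $d\ge3$, long paths when $d=2$, and pendant trees when $d=1$. A path contains many candidate vertices and has two exits, which explains \eqref{J}.

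For comparison, Amini and Lelarge \cite{AL} proved that if $\sum_i d_i^{2+\varepsilon}=O(n)$ for some $\varepsilon>0$, then in probability
\begin{equation}\label{first}
\frac{\diam}{\log n}\to\frac1{\nu-1}+\frac2\rho,\qquad \frac{\flood}{\log n}\to\frac1{\nu-1}+\frac1\rho ,
\end{equation}
the latter given $a\in\cC$. For $d\ge3$ these are the formulas of \cite{ADL}.

\begin{corollary}\label{cor:expl}
\begin{itemize}
\item[(i)] Under Condition~\ref{c1}, \eqref{first} holds in $G^*$ whenever $\nu_n\to\nu\le\infty$.
\item[(ii)] If moreover $\sum_i d_i^{2+\varepsilon}=O(n)$ for some $\varepsilon>0$, then in $G^*$ and in $G$ the variables
\[
\diam-\Big(\frac1{\nu_n-1}+\frac2{\rho_n}\Big)\log n,\qquad \flood-\Big(\frac1{\nu_n-1}+\frac1{\rho_n}\Big)\log n
\]
converge in distribution, the latter given $a\in\cC$.
\item[(iii)] In the Erd\H{o}s--R\'enyi graph $G(n,\mu/n)$ with $\mu>1$, the conclusion of (ii) holds with $\mu$ and $1-\mu_*$ in place of $\nu_n$ and $\rho_n$. Here $\mu_*<1$ solves $\mu_*e^{-\mu_*}=\mu e^{-\mu}$.
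\end{itemize}
\end{corollary}

The hypothesis $\nu_n\to\nu$ in (i) cannot be dropped. Take about $\sqrt n$ vertices of degree about $n^{1/4}$, and give all others degree $3$. Then $\nu=2$, but $(y-f_n(y))/(1-y)\to4/3$ when $1-y\ll n^{-1/4}$, so $2c_n\sim\frac78\log n$. This sequence satisfies the hypotheses stated in the arXiv version of \cite{ADL}, where the convergence of $\nu_n$ to $\nu$ should therefore be added. Theorem~\ref{main} covers it, with $\alpha=4/3$.

Two cases are left open. When $\nu_n$ is bounded and $\Delta_n$ has order $\sqrt n$, we prove only (a). When $\nu_n\to\infty$, we make no claim about the simple graph.

\section{Broadcasting in random regular graphs}\label{se:br}

Let $\cG(n,r)$ be the uniform $r$-regular graph, with $r\ge3$ fixed. Let $(\eta_i)$ be a Poisson process of intensity $e^{-y}dy$, and let $\Lambda_{ij}$ be standard Gumbel variables, all independent. It is shown in \cite{BH} that $n\diam(K_n)-3\log n$ converges in distribution to
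\[
\Xi_\infty=\max_{i<j}\,(\eta_i+\eta_j-\Lambda_{ij}).
\]
The next statement is the conjecture made there, with the limit identified.

\begin{corollary}\label{cor:reg}
In $\cG(n,r)$, the variable $\diam-\big(\frac1{r-2}+\frac2r\big)\log n$ converges in distribution to
\[
\Xi_r=\frac1{r-2}\log\frac r{r-2}-\frac2r\log\Gamma\Big(1+\frac r{r-2}\Big)+\max_{i<j}\Big(\frac{\eta_i+\eta_j}r-\frac{\Lambda_{ij}}{r-2}\Big).
\]
Moreover $r\,\Xi_r\tod\Xi_\infty$ as $r\to\infty$.
\end{corollary}

In the asynchronous push model, each informed node calls a uniformly chosen neighbor at the times of a rate one Poisson process and passes on the message. Let $\mathrm{ABT}$ be the time needed to inform all nodes from a uniform source. On an $r$-regular graph, $\mathrm{ABT}$ has the law of $r\flood$. This was shown in \cite{ADL} and used there to find the leading term below.

\begin{corollary}\label{cor:abt}
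In $\cG(n,r)$,
\[
\mathrm{ABT}-\frac{2(r-1)}{r-2}\log n\tod\ \Lambda+\frac r{r-2}\log\frac{r}{(r-2)W_r},
\]
where $W_r$ is independent of $\Lambda$ and has the Gamma law with shape $r/(r-2)$ and scale one.
\end{corollary}

\section{Proof of Theorem~\ref{main}}\label{se:proof}

We work in $G^*$ under Condition~\ref{c1}, with $n$ large, and regard each edge as a segment whose length is its weight. The letters $C,c$ denote positive constants, and $K=\lceil\log^2n\rceil$. We write $\Oinf$ for a quantity that is $O(n^{-b})$ for every $b$. An event holds w.o.p.\ (with overwhelming probability) if it fails with probability $\Oinf$.

\subsection{The exploration process.}\label{se:expl}

A \emph{state} consists of a set of exposed vertices, some completed edges between them with their weights, and a number $\ell_e\ge0$ for each remaining, or \emph{free}, half-edge $e$. It records that a length $\ell_e$ of $e$ has been traversed without completing its edge. At unexposed vertices $\ell_e=0$. At an exposed vertex, the end of the traversed segment is the \emph{tip} of $e$. The exposed vertices, completed edges and traversed segments form the \emph{exposed region}.

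For any matching of the free half-edges, the probability that every edge $\{e,e'\}$ is longer than $\ell_e+\ell_{e'}$ is $\exp(-\sum_e\ell_e)$. So, given the state, this matching is uniform and the excess lengths are independent standard exponentials.

In an \emph{exploration}, some tips are \emph{active} and advance at unit speed, while the others are \emph{frozen}. By the preceding paragraph, each active half-edge is paired at rate one with a uniformly chosen other free half-edge. We call this a \emph{step}. If the partner belongs to an unexposed vertex, that vertex is exposed and its other half-edges become active. The step is a \emph{collision} if the partner is active, and a \emph{contact} if it is frozen.

Let $S(t)$ be the number of active half-edges at time $t$, let $\zeta$ be the time of the first contact, and put
\[
\sigma=\zeta\wedge\inf\{t:S(t)\notin[1,K)\},\qquad \tau=\zeta\wedge\inf\{t:S(t)\notin[1,\sqrt m)\}.
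\]
An exploration started at a vertex $v$ uncovers the balls around $v$, up to time $\zeta$. When nothing else is exposed we write $\tau_v$ for $\tau$. A state is \emph{small} if it has $O(\sqrt m)$ exposed vertices and completed edges.

\begin{lemma}\label{reg}
Start from a small state, and let $S_j$ be the number of active half-edges after $j$ steps. Then w.o.p.\ $S_j\ge c(S_0+j)$ for all $j\le n^{2/3}$ such that $S_0+j\ge K$ and $j$ steps take place.
\end{lemma}

\begin{proof}
Choose $k_0$ with $\sum_{k\le k_0}(k-1)q_k>2\sum_{k>k_0}q_k$, which is possible since $\nu>1$. Every step changes $S$ by at least $-2$. For $k\le k_0$, it changes $S$ by $k-1$ with conditional probability at least $q_k-o(1)$. So $S_j-S_0$ dominates a fixed random walk with bounded increments and positive drift. Chernoff's bound gives $\PP(S_j<c(S_0+j))\le e^{-c'(S_0+j)}$, and we sum over $j$.
\end{proof}

Thus, w.o.p., there are $O(K)$ steps up to time $\sigma$ and $O(\sqrt m)$ steps up to time $\tau$. If $S(\tau)=0$, there are fewer than $K$.

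\subsection{Branching process approximation.}\label{se:bp}

Let $Z(t)$ be the Markov branching process with rate one lifetimes and offspring law $q^{(n)}$. It is the exploration in which each partner is drawn from all $m$ half-edges and its vertex is treated as new. Lemma~\ref{reg} holds for $Z$ with no upper limit on $j$.

From a small state, a step exposes a vertex of degree $k+1$ with probability at most $(1+O(m^{-1/2}))q^{(n)}_k$. Let $\Psi\in[0,1]$ be a function of the genealogy and step times up to a stopping time $\sigma'\le\sigma$. As there are w.o.p.\ only $O(K)$ steps,
\begin{equation}\label{dom}
\EE[\Psi;\ \text{no collision or contact up to }\sigma']\le2\,\EE_Z[\Psi]+\Oinf .
\end{equation}

We have $\EE x^{Z(t)}=F_t(x)^{Z(0)}$, where $\partial_tF_t=f_n(F_t)-F_t$ and $F_0(x)=x$; see \cite[Chapter III]{AN}. The function $\theta_n(s)=\Phi_n^{-1}(-s)$ solves the same equation on all of $\RR$. Hence $F_t(\theta_n(s))=\theta_n(s+t)$. Also $\theta_n(-c_n)=1-m^{-1/2}$. With $0^0=1$, put
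\[
\varphi_s(k)=\theta_n(s)^k-\xi_n^k .
\]
Then $\theta_n(s-t)^{Z(t)}$ and $\varphi_{s-t}(Z(t))$, $t\ge0$, are bounded martingales for every $s$.

The derivatives of $f_n$ converge locally uniformly on $[0,1)$. So $\Phi_n\to\Phi$ on $(\xi,1)$ and $\theta_n\to\theta$ uniformly. The function $\theta$ decreases continuously from $1$ to $\xi$, and $\theta(s)-\xi\sim e^{-\gamma s}$ as $s\to\infty$. Convexity of $f_n$ gives $-C\le c_n\le C\log n$ and
\begin{equation}\label{conv}
\theta_n(s)-\xi_n\le e^{-\gamma_ns},\qquad \xi_n-F_t(0)\le e^{-\gamma_nt}.
\end{equation}
Fix $s_0$ with $\theta(s_0)<1$; then $s_0>-c_n$. We have
\begin{equation}\label{phi}
\varphi_s(k)\le Ce^{-\rho_ns}\,\theta_n(s_0)^k\qquad(s\ge s_0+1,\ k\ge d).
\end{equation}
For $d\ge2$ this is immediate from \eqref{conv}. For $d=1$, use $\varphi_s(k)\le(\theta_n(s)-\xi_n)k\,\theta_n(s_0+1)^{k-1}$. In particular $\varphi_s(k)\le Ce^{-\rho_ns}$ for all real $s$ and $k\ge d$.

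Now assume Condition~\ref{c2}. Uniformly for $\sqrt m(1-y)$ in compact subsets of $(0,\infty)$,
\[
\frac{y-f_n(y)}{1-y}=\sum_kq_k^{(n)}(1+y+\dots+y^{k-1})-1\to\alpha .
\]
This is clear when $\Delta_n=o(\sqrt n)$. When $\nu_n\to\infty$, the sum is at least $c\sum_kq^{(n)}_k\min(k,\sqrt m)$. If that were bounded along a subsequence, then $\Delta_n=O(\sqrt m)$ and $\nu_n$ would be bounded too. It follows that $\Phi_n(e^{-x/\sqrt m})-c_n\to-\alpha^{-1}\log x$ for $x>0$. So, for $Z(0)=1$ and $c_n+s\ge0$,
\begin{equation}\label{lap}
\EE e^{-xZ(c_n+s)/\sqrt m}=\theta_n\big(c_n+s-\Phi_n(e^{-x/\sqrt m})\big)\to\theta(s+\alpha^{-1}\log x).
\end{equation}

If $\alpha<\infty$, then $c_n\to\infty$, and \eqref{lap} shows that $Z(c_n+s)/\sqrt m\tod e^{\alpha s}W$, where $\EE e^{-xW}=\theta(\alpha^{-1}\log x)$. We set $Y=-\alpha^{-1}\log W$. If $\alpha=\infty$, we define $Y$ by $\PP(Y>s)=\theta(s)$. In both cases $\PP(Y=\infty)=\xi$. For independent copies $Y_1,\dots,Y_k$, let $Y^{(k)}=-\alpha^{-1}\log\sum_ie^{-\alpha Y_i}$, or $\min_iY_i$ if $\alpha=\infty$. Then
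\begin{equation}\label{Yk}
\PP\big(Y^{(k)}+\alpha^{-1}\log E>s\big)=\theta(s)^k .
\end{equation}
The variable $Y_0$ is $Y^{(k)}$, with $k$ drawn from $(p_k)$, conditioned to be finite.

\subsection{Proof of the upper bound.}\label{se:up}

Fix a large $M$ and put $h=t_n-M$ and $h'=t_n-M/2$. Explore from a vertex $v$, with nothing else exposed. Call $v$ \emph{deep} if $\sigma>h'$, there is no collision up to time $h'$, and at most $d$ of the half-edges active at time $h$ have active descendants at time $h'$. A half-edge counts as its own descendant. The following is proved in Section~\ref{app:tail}.

\begin{proposition}\label{tail}
\begin{itemize}
\item[(i)] For the exploration from an unexposed vertex in a small state, $\PP(\tau>c_n+t)\le Ce^{-\rho_nt}$ for all $t\le\frac54t_n$.
\item[(ii)] For each $A$ and all sufficiently large $M$,
\[
\limsup_n\ \EE\,\#\{v:\tau_v>c_n+t_n-A,\ v\text{ not deep}\}\le Ce^{\rho A-\gamma M/2}.
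\]
\item[(iii)] From a small state with at least $\sqrt m$ active and $\sqrt m$ frozen tips, $\PP(\zeta\ge x)\le Ce^{-2\rho x}+\Oinf$ for all $x$.
\end{itemize}
\end{proposition}

Take $u\ne v$ and explore from $u$ until $\tau_u$. If $S(\tau_u)=0$ or $v$ is exposed, then $\dist(u,v)$ is infinite or at most $\tau_u$. Otherwise freeze all tips and explore from $v$. Let $\zeta$ and $\tau'=\tau_v\wedge\zeta$ be the stopping times of this second exploration. With $R=\zeta-\tau'$,
\[
\dist(u,v)=\tau_u+\tau'+R .
\]
If $0<R<\infty$, the second exploration has at least $\sqrt m$ active tips at time $\tau'$. So Proposition~\ref{tail} gives, for $s,t\le\frac54t_n$,
\begin{equation}\label{pair}
\PP\big(\tau_u>c_n+s,\ \tau'>c_n+t,\ x\le R<\infty\big)\le Ce^{-\rho_n(s+t)-2\rho x}+\Oinf .
\end{equation}

Part (iii) also shows that w.h.p.\ all vertices whose explorations reach $\sqrt m$ active half-edges are connected to each other. By Lemma~\ref{reg}, all other components have fewer than $K$ edges. Call a component \emph{large} if it has more than $\log^4n$ edges. Then w.h.p.\ no component other than $\cC$ is large.

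By (i), outside an event of probability $Ce^{-\rho_nB}$ we have $\tau_v\le c_n+t_n+B$ for all $v$. Fix an integer $B$ and work on this event. Call a pair \emph{far} if $2c_n+2t_n-x<\dist(u,v)<\infty$, where $x$ is fixed. For large $n$ a far pair has distance greater than $\tau_u$, so it lies in $\cC$ and the decomposition above applies. For integers $i,j\ge-B$, consider far pairs with
\[
\tau_u-c_n-t_n\in(-i-1,-i],\qquad \tau'-c_n-t_n\in(-j-1,-j].
\]
They have $R>i+j-x$. By \eqref{pair}, their expected number is at most
\begin{equation}\label{sum}
Ce^{\rho_n(i+j)-2\rho(i+j-x)}+\Oinf .
\end{equation}
Only $O(\log^2n)$ pairs $(i,j)$ can occur. Summing over all of them and letting $x\to-\infty$ shows that $(\diam-2c_n-2t_n)^+$ is tight. Summing over $i\ge A$ shows that, with probability tending to one as $n\to\infty$ and then $A\to\infty$, both members of every far pair have $\tau>c_n+t_n-A$. By (ii), both are then deep, with probability tending to one as $M\to\infty$.

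For flooding, take $u=a$ and restrict to $\tau_a\le c_n+B$. The expected number of $v$ with $2c_n+t_n-x<\dist(a,v)<\infty$ and $\tau'$ in the $j$-th interval is at most $Ce^{\rho_nj-2\rho(j-B-x)}+\Oinf$. The same two conclusions follow: $(\flood-2c_n-t_n)^+$ is tight, and all such $v$ are deep and in $\cC$, with probability tending to one in the same sense.

It remains to locate the deep vertices. We define \emph{traps}, each with its tips and its \emph{marked} vertices.
\begin{itemize}
\item If $d\ge3$, a trap is a ball of radius $h$ around a vertex of degree $d$, when this ball is a star with $d$ arms and no other vertex. The center is marked and the ends of the arms are the tips.
\item If $d=2$, a trap is a path of length greater than $2h$, with at most $\log^3n$ edges, whose interior vertices have degree $2$ and whose ends have degree at least $3$. The interior vertices are marked. The other half-edges at the two ends are the tips, with $\ell_e=0$.
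\item If $d=1$, a trap is a tree with at most $\log^3n$ edges that is cut off from the rest of the graph by an interior point $z$ of an edge, and whose farthest vertex from $z$ is at distance exactly $h$. That vertex is marked and $z$ is the tip.
\end{itemize}
A trap is \emph{large} if its component is. Let $D^M$ be the greatest distance between marked vertices of two distinct large traps. Let $L^M$ be the greatest distance from $a$ to a marked vertex of a large trap. W.h.p.\ $D^M\le\diam$, and $L^M\le\flood$ if $a\in\cC$. We claim that for every $x$,
\begin{equation}\label{loc}
\begin{split}
&\lim_{M\to\infty}\limsup_n\PP\big(\diam>2c_n+2t_n-x,\ \diam\ne D^M\big)=0,\\
&\lim_{M\to\infty}\limsup_n\PP\big(\flood>2c_n+t_n-x,\ \flood\ne L^M\big)=0 .
\end{split}
\end{equation}
We may assume that the pair $u,v$ attaining the diameter is deep and in $\cC$. When $d\ge2$, every active half-edge has descendants until a collision occurs, so a deep vertex has $S(h)=d$. For $d\ge3$, this says that $u$ and $v$ are centers of traps.

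For $d=2$, the ball of radius $h$ around a deep vertex is a path through vertices of degree $2$. W.h.p.\ no such path has $\log^3n$ edges, since the expected number is at most $m(q_1+o(1))^{\log^3n-1}$. So $u$ and $v$ are marked vertices of traps. The longest trap has length $2h+O_P(1)$ by Proposition~\ref{traps} below. Two deep vertices of one trap are therefore at distance $O_P(1)$, so the two traps are distinct.

For $d=1$, let $z$ be the position at time $h$ of the unique tip from $u$ that has descendants at time $h'$. It cuts off a tree $\cT_u\ni u$. This tree has $O(K)$ edges w.o.p., and it lies within distance $h'$ of $u$. If $\cT_u$ met $\cT_v$, then $\dist(u,v)\le2t_n-M$, which is impossible for large $M$. So the trees are disjoint. By maximality of $\dist(u,v)$, the vertex $u$ is the farthest from $z$ in $\cT_u$. Hence $\cT_u$ is a trap with marked vertex $u$, and likewise for $v$.

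For flooding, apply the same argument to the vertex $v$ farthest from $a$. When $d=1$, we have $a\notin\cT_v$ because $\dist(a,v)>h'$. This proves \eqref{loc}.

\subsection{Proof of the lower bound and of the limit laws.}\label{se:low}

We need the distances between given tips, and the number of traps. The next two propositions are proved in Sections~\ref{app:src} and~\ref{app:traps}.

Consider a state whose exposed region is a forest with $O(\log^3n)$ edges and a fixed number $k$ of tips $x_1,\dots,x_k$. Remove the exposed region except for the tips. In what remains, let $D_{ij}$ be the distance from $x_i$ to $x_j$, and let $I_i$ indicate that the component of $x_i$ is large.

\begin{proposition}\label{src}
Uniformly over such states, the following hold.
\begin{itemize}
\item[(i)] The $I_i$ converge to independent Bernoulli variables of mean $1-\xi$. W.h.p., if $I_i=0$ then the component of $x_i$ has fewer than $K$ edges and no other tip. The variables $(2c_n-D_{ij})^+$, $i\neq j$, are tight.
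\item[(ii)] Under Condition~\ref{c2}, jointly for $i<j$ and in $(-\infty,\infty]$,
\[
(D_{ij}-2c_n,\ I_i)\tod\big(Y_i+Y_j+X_{ij},\ \ind\{Y_i<\infty\}\big),
\]
where the $Y_i$ and $X_{ij}$ are independent copies of $Y$ and $X$. Moreover $D_{ij}\le D_{ii'}+D_{j'j}+o_P(1)$ whenever $i'\ne i\neq j\ne j'$.
\item[(iii)] If $\alpha<\infty$, the event that $G^*$ is simple is asymptotically independent of the variables in (ii), and its probability is given by \eqref{simple}.
\end{itemize}
\end{proposition}

Call a tuple of traps \emph{proper} if they are pairwise disjoint trees. A proper tuple defines a state. Taking the expected number of ordered proper $k$-tuples defines a measure on states, and given the state the rest of the graph is as in Section~\ref{se:expl}. Put
\[
\mu_M=\kappa e^{\rho M}\quad(d\ne2),\qquad \mu_M=\tfrac12\lambda\gamma e^{\rho M}\quad(d=2).
\]

\begin{proposition}\label{traps}
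Fix $M$ and $k$. The expected number of proper $k$-tuples tends to $\mu_M^k$. The expected number of improper $k$-tuples of distinct large traps tends to zero.

If $d=2$, orient each trap at random and normalize the measure on proper tuples. Up to $o(1)$ in total variation, the $k$ traps are then independent and have the following law. The length is $2h+L$ with $L$ exponential of rate $\gamma$. The interior vertices form a Poisson process of rate $q^{(n)}_1$. The numbers of tips at the two ends are independent of these and of each other, with law $(q_j)$ conditioned on $j\ge2$.
\end{proposition}

For $d=2$, the proof shows also that the expected number of all traps longer than $2h+y$ is $(\mu_M+o(1))e^{-\gamma y}$, which is the fact used above. We add the vertex $a$ to the state, with its half-edges as tips. It avoids a given tuple w.h.p., and its degree converges in law to $(p_j)$. We condition on the numbers of tips, which are tight, in order to apply Proposition~\ref{src}.

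\medskip\noindent\emph{Proof of part (a).}
By Propositions~\ref{src}(i) and~\ref{traps}, the factorial moments of the number $N$ of large traps converge to those of a Poisson variable of mean $(1-\xi)\mu_M$. This mean tends to infinity with $M$. So $N\ge2$ with probability as close to one as we wish, and in particular $\cC$ is large w.h.p.

In a trap, choose the marked vertex, or for $d=2$ the one nearest the midpoint. It is at distance at least $h-O_P(1)$ from each tip. A path between two traps contains a piece that joins two tips outside the exposed region. By Proposition~\ref{src}(i), the expected number of pairs of large traps whose chosen vertices are closer than $2c_n+2t_n-x$ tends to zero as $n\to\infty$ and then $x\to\infty$. The same holds for the number of large traps whose chosen vertex is closer than $2c_n+t_n-x$ to $a$. With Section~\ref{se:up} this proves (a). It transfers to $G$ when $\PP(G^*\text{ is simple})$ is bounded below.

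\medskip\noindent\emph{Proof of part (b): fixed $M$.}
Let $x,y$ lie in different components of the exposed region. Let $\operatorname{dist}^\circ$ denote distance inside that region. By the last assertion of Proposition~\ref{src}(ii), a path gains at most $o_P(1)$ by leaving the region more than once. So, uniformly in $x,y$,
\begin{equation}\label{glue}
\dist(x,y)=\min_{i,j}\big(\operatorname{dist}^\circ(x,x_i)+D_{ij}+\operatorname{dist}^\circ(x_j,y)\big)+o_P(1).
\end{equation}
Tips can be grouped. A minimum of independent exponentials is exponential, so for disjoint groups of $k$ and $k'$ tips,
\[
\min_{i,j}(Y_i+Y_j+X_{ij})=Y^{(k)}+Y^{(k')}+X'.
\]
Here $X'$ is a copy of $X$ independent of all the $Y_i$, and different pairs of groups give independent copies.

Suppose $d\ne2$. Give a trap the value $U=Y^{(d)}-M$, formed from its $d$ tips. In the limit the trap is large exactly when $U<\infty$. By \eqref{glue}, the distance between the marked vertices of traps $i$ and $j$, minus $2c_n+2t_n$, converges to $U_i+U_j+X_{ij}$. Given that $a\in\cC$, the distance from $a$ to the marked vertex of trap $i$, minus $2c_n+t_n$, converges to $Y_0+U_i+X_{0i}$.

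Suppose $d=2$. Let $Y_+^*,Y_-^*$ be the grouped variables at the two ends of a trap, and put
\[
U=\tfrac12(L+Y^*_++Y^*_-)-M .
\]
Choose a coordinate $x$ along the path so that the distance from $x$ to the end $\pm$, plus $Y^*_\pm$, equals $t_n+U\pm x$. In this coordinate the marked vertices converge to a Poisson process $\Pi$ of rate $q_1$ on $\RR$, independent of $U$. The minimum in \eqref{J} is at most $\max_{\omega,\omega'}X_{ij}^{\omega\omega'}-|x|-|x'|$, so distant points of $\Pi$ do not matter. Hence the greatest centered distance between two traps converges to $U_i+U_j+J_{ij}$. From $a$ it converges to
\begin{equation}\label{fl2}
Y_0+U_i+\max_{x\in\Pi_i}\min_{\omega}(\omega x+X^\omega_{0i})=Y_0+U_i+\tfrac12(X_{0i}^++X_{0i}^-)-R_i ,
\end{equation}
where $R_i$ is an independent exponential variable of rate $2q_1$.

Let the \emph{level $M$ model} consist of a Poisson number, of mean $\mu_M$, of independent traps with these limiting distances, from which those with $U=\infty$ are discarded. Let $\Psi\ge0$ be a bounded continuous function of the centered distances among $k$ traps and $a$, and of $\ind\{a\in\cC\}$. We have shown that the expected sum of $\Psi$ over $k$-tuples of distinct large traps converges to its value in the level $M$ model. This value is at most $\|\Psi\|_\infty\mu_M^k$.

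For $N\ge k$, the indicator $\ind\{N=k\}$ lies between any two consecutive partial sums of $\sum_j(-1)^j\binom{N-k}j$. Also $j!\binom{N-k}j$ is the number of extensions of a $k$-tuple to a $(k+j)$-tuple. Since $\sum_j\mu_M^j/j!<\infty$, it follows that $N$ and the full array of distances converge jointly to the level $M$ model. In particular the centered $D^M$ and $L^M$ converge to the corresponding maxima. If $\alpha<\infty$, the same argument applies with the extra factor $\ind\{G^*\text{ is simple}\}$, by Proposition~\ref{src}(iii). So the limits are the same in $G$.

\medskip\noindent\emph{Proof of part (b): $M\to\infty$.}
Suppose $d\ne2$. The mean number of values $U$ in $(y,\infty)$ is $\kappa e^{\rho M}\PP(y+M<Y^{(d)}<\infty)$. We have $\theta(s)^d-\xi^d\sim e^{-\rho s}$ as $s\to\infty$. By \eqref{Yk} and Karamata's Tauberian theorem \cite[Section XIII.5]{F}, which is not needed if $\alpha=\infty$,
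\[
\PP(y<Y^{(d)}<\infty)\sim\frac{e^{-\rho y}}{\Gamma(1+\rho/\alpha)}\qquad(y\to\infty).
\]
So this mean number tends to $\kappa'e^{-\rho y}$ and is at most $Ce^{-\rho y}$. Directly from \eqref{Yk}, the mean number of traps with $U_i+X_{0i}-\alpha^{-1}\log\alpha\in(y,\infty)$ is
\[
\kappa e^{\rho M}\big(\theta(y+M)^d-\xi^d\big)\to\kappa e^{-\rho y}.
\]

Suppose $d=2$. By \eqref{Yk}, the variable $V=Y^*_++\alpha^{-1}\log E$ satisfies
\[
\PP(V>s)=\frac{f(\theta(s))-q_1\theta(s)}\gamma=\theta(s)+\frac{\theta'(s)}\gamma .
\]
Therefore $\EE e^{\gamma V}=\int_\RR(e^{\gamma s}\theta(s))'ds=1$, and $\EE e^{\gamma Y^*_+}=1/\Gamma(1+\gamma/\alpha)$. Integrating out $L$, the mean number of values $U$ in $(y,\infty)$ is
\[
\tfrac12\lambda\gamma\,\EE\min\big(e^{2\gamma M},\,e^{-2\gamma y+\gamma(Y^*_++Y^*_-)}\big),
\]
which increases to $\kappa'e^{-\rho y}$. In the same way, the mean number of traps for which \eqref{fl2} exceeds $Y_0+\alpha^{-1}\log\alpha+y$ increases to
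\[
\tfrac12\lambda\gamma e^{-\rho y}(\EE e^{\gamma V})^2\,\EE e^{-2\gamma R_i}=\tfrac12\lambda\gamma q_1e^{-\rho y}=\kappa e^{-\rho y}.
\]

In all cases the level $M$ flooding time thus converges to the limit in the theorem. For the diameter, the points $U_i$ converge to the Poisson process in the theorem, and the marks $J_{ij}$ do not depend on $M$. We have $\PP(J_{ij}>x)\le Ce^{-2\rho x}$. So the summation \eqref{sum} applies uniformly in $M\le\infty$. It shows that $\Xi<\infty$, and that pairs with a point below $-A$ exceed a given level with probability tending to zero as $A\to\infty$. Hence the level $M$ diameter converges to $\Xi$. Together with \eqref{loc}, this completes the proof of Theorem~\ref{main}. \qed

\subsection{Proof of the corollaries.}

\begin{proof}[Proof of Corollary~\ref{cor:expl}]
On $[x,1)$ the ratio $(y-f_n(y))/(1-y)$ increases to $\nu_n-1$. Its value at $x$ tends to $\nu-1$ as $n\to\infty$ and then $x\uparrow1$. So $2c_n/\log n\to1/(\nu-1)$, which gives (i).

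In (ii) we may take $\varepsilon\le1$. Then $0\le f_n(y)-1+\nu_n(1-y)\le C(1-y)^{1+\varepsilon}$. Hence, near $1$ and uniformly in $n$,
\[
\Phi_n'(y)-\frac1{(\nu_n-1)(1-y)}=O\big((1-y)^{\varepsilon-1}\big).
\]
By dominated convergence, $2c_n-(\log n)/(\nu_n-1)$ converges.

For (iii), delete the isolated vertices and condition on the degrees. The graph is then uniform, and the hypotheses of (ii) hold in probability with $d=1$, $f(x)=e^{\mu(x-1)}$ and $\gamma=1-\mu_*$. For $\psi$ of polynomial growth, $\sum_i\psi(d_i)$ has variance $O(n)$ by the Efron--Stein inequality. Its mean is within $O(1)$ of $n$ times the corresponding Poisson expectation. So $\nu_n-\mu$, $f_n(\xi)-\xi$ and $f_n'(\xi)-f'(\xi)$ are $O_P(n^{-1/2})$, and hence so is $\gamma_n-\gamma$. Apply (ii) after making these convergences almost sure by Skorokhod's representation.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:reg} and~\ref{cor:abt}]
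Here $f_n(x)=x^{r-1}$, $\alpha=r-2$, $\rho=r$ and $\kappa=1$. We find
\[
\Phi(x)=\frac1\alpha\log\frac{x^\alpha}{1-x^\alpha},\qquad \theta(s)=(1+e^{\alpha s})^{-1/\alpha},\qquad 2c_n=\frac1\alpha\log\frac{rn}{\alpha^2}+o(1).
\]
Thus $Y_0=-\alpha^{-1}\log W_r$, $U_i=(\eta_i+\log\kappa')/r$ and $J_{ij}=(\log\alpha-\Lambda_{ij})/\alpha$. Substituting in Theorem~\ref{main} gives both limits.

As $r\to\infty$, the two constant terms of $r\,\Xi_r$ tend to zero. By the summation \eqref{sum}, almost surely only finitely many pairs have $\eta_i+\eta_j+3(-\Lambda_{ij})^+$ above any given level. Since $r/(r-2)\le3$, we may pass to the limit inside the maximum.
\end{proof}

\appendix
\section{Proofs}

\subsection{Proof of Proposition~\ref{tail}.}\label{app:tail}

We first treat the growth from $K$ to $\sqrt m$.

\begin{lemma}\label{grow}
From a small state with $k\ge K$ active half-edges, $\PP(\tau>s)\le C\varphi_{s-c_n}(k)+\Oinf$ for all $s\ge0$.
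\end{lemma}

\begin{proof}
Since $\nu>1$, there are $x_1\in(\xi,1)$ and $b>0$ with $f_n'\ge1+b$ on $[x_1,1]$. Kill the exploration at time $\tau$, or after $C\sqrt m$ steps if that is earlier; w.o.p.\ it is not. Let $x\in[x_1,1]$, and give the killed process the value $0$. While the process is alive, there are $m-O(\sqrt m)$ free half-edges and $S<\sqrt m$. So the expected value of $x^S$ after a step is at most
\[
x^{S-1}\,\frac{mf_n(x)+S/x}{m-O(\sqrt m)}\le x^{S-1}(f_n(x)+\delta),\qquad\delta=Cm^{-1/2}.
\]
Fix $x_2\in(x_1,1)$ and define $s_1>0$ by $\theta_n(s_1-c_n)=x_2$. On $[0,s_1]$ put $\psi(s)=\theta_n(s-c_n)-\delta/b$. Then $\psi\ge x_1$, and the choice of $b$ gives
\[
\psi'=f_n(\psi+\delta/b)-\psi-\delta/b\ \ge\ f_n(\psi)-\psi+\delta .
\]
So for $s\le s_1$ the killed process $\psi(s-t)^{S(t)}$, $0\le t\le s$, is a supermartingale. If it is alive at time $s$, its value is at least $\psi(0)^{\sqrt m}\ge c$. Hence
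\[
\PP(\tau>s)\le C\theta_n(s-c_n)^k+\Oinf\qquad(s\le s_1).
\]
Since $\xi_n^k=\Oinf$, this is the claim. For $s>s_1$, use the bound at $s_1$ and $x_2^K=\Oinf$.
\end{proof}

\noindent\emph{Paths without collisions.}
Start from a small state with any number $k$ of active half-edges. Let $t\ge-c_n$ and $\sigma^*=\sigma\wedge(c_n+t)$. If there is a contact by time $\sigma^*$, then $\tau\le c_n+t$. Otherwise the conditional probability at time $\sigma^*$ that $\tau>c_n+t$ is at most
\[
C\varphi_{t-\sigma^*}(S(\sigma^*))+\Oinf .
\]
Indeed, this probability is zero if $S(\sigma^*)=0$, and the bound is Lemma~\ref{grow} if $S(\sigma^*)\ge K$. In the remaining case $\sigma^*=c_n+t$, and $\varphi_{-c_n}(j)\ge(1-m^{-1/2})^K-\xi_n\ge c$ for $1\le j<K$. By \eqref{dom}, for any event $H$ determined by the genealogy and step times up to $\sigma^*$,
\begin{equation}\label{nocol}
\PP(\tau>c_n+t,\ H,\ \text{no collision by }\sigma^*)\le C\,\EE_Z\big[\varphi_{t-\sigma^*}(Z(\sigma^*));H\big]+\Oinf .
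\end{equation}
When $H$ is the sure event, the expectation equals $\varphi_t(k)$ by optional stopping.

\medskip\noindent\emph{Proof of (i).}
Now $k\ge d$, and we may assume $s_0+1\le t\le\frac54t_n$. Two or more collisions occur by time $\sigma$ with probability $O(K^4/m^2)$.

Before $\sigma$, collisions occur at rate at most $2K^2/m$. If the first occurs at time $s$, the exploration restarts with $S(s-)-2$ active half-edges, and \eqref{nocol} applies with $t-s$ in place of $t$. We also have
\[
\varphi_{t-s}(j-2)\le C\varphi_{t-s}(j)^{1/3}\qquad(j\ge2).
\]
For $j=2$ the left side vanishes. For $j\ge3$ this follows from $j-2\ge j/3$ if $\xi=0$, and from $\varphi_{t-s}(j)\ge\xi_n^2\varphi_{t-s}(j-2)$ if $\xi>0$. By Jensen's inequality and \eqref{dom}, the probability that $\tau>c_n+t$ with exactly one collision by $\sigma^*$ is at most
\[
\frac{CK^2}m\int_0^{c_n+t}\big(\EE_Z\,\varphi_{t-s}(Z(s))\big)^{1/3}ds+\Oinf\le n^{-1+o(1)}e^{-\rho_nt/3}.
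\]
Since $e^{\rho_nt}\le n^{5/4}$, we conclude that
\begin{equation}\label{col}
\PP(\tau>c_n+t,\ \text{a collision by }\sigma^*)=o(e^{-\rho_nt}).
\end{equation}
Now (i) follows from \eqref{nocol} and \eqref{phi}.

\medskip\noindent\emph{Proof of (ii).}
Let $t=t_n-A$. Take $M\geq 2$ so large that $t-h'=M/2-A\ge s_0+1$; then $h'\le c_n+t$. By \eqref{col} we may ignore collisions. Let $H'$ be the event that at least $d+1$ particles alive at time $h$ have descendants at time $h'$. Apply \eqref{nocol} with $H=\{\sigma\le h'\}\cup\{\sigma>h',\,H'\}$. As $H$ is determined at time $\sigma\wedge h'$, we may replace $\sigma^*$ by $\sigma\wedge h'$ in the expectation.

The event $\sigma\le h'$ contributes at most $\theta_n(s_0)^K=\Oinf$. By \eqref{phi}, the rest is at most
\[
Ce^{-\rho_n(t-h')}\,\EE_Z\big[x^{Z(h')};H'\big],\qquad x=\theta_n(s_0).
\]
Given $Z(h)=j$, the last expectation is at most
\[
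\binom j{d+1}\big(F_{M/2}(x)-F_{M/2}(0)\big)^{d+1}F_{M/2}(x)^{j-d-1}\le Ce^{-(d+1)\gamma_nM/2}\varphi_{s_0}(j).
\]
Here we used \eqref{conv}, the bound $F_{M/2}(x)\le\theta_n(s_0+1)\le(1-c)x$, and $x^j\le C\varphi_{s_0}(j)$ for $j\ge1$. Finally, $\EE_Z\,\varphi_{s_0}(Z(h))=\varphi_{s_0+h}(d_v)\le Ce^{-\rho_nh}$. The product of these bounds is $Ce^{-\rho_nt-\gamma_nM/2}$. Summing over $v$ gives (ii).

\medskip\noindent\emph{Proof of (iii).}
Each step is a contact with probability at least $m^{-1/2}$. So the number $N$ of steps until the exploration makes contact or dies is dominated by a geometric variable of mean $\sqrt m$. By Lemma~\ref{reg}, w.o.p.\ it does not die first, and $S_j\ge c(\sqrt m+j)$ for all $j<N$. Given such a sequence of steps, the holding times are independent exponentials of rates $S_j$. The conditional mean of $e^{2\rho\zeta}$ is then
\[
\prod_{j<N}(1-2\rho/S_j)^{-1}\le C(1+N/\sqrt m)^C .
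\]
The right side has bounded expectation, and Markov's inequality finishes the proof. \qed

\subsection{Proof of Proposition~\ref{src}.}\label{app:src}

\noindent\emph{Proof of (i).}
Fix $\varepsilon>0$. Let $T_i\le\infty$ be the first time at which the exploration from $x_i$ alone has at least $\varepsilon\sqrt m$ active half-edges. Run these $k$ explorations in turn, freezing each when it reaches that size. Generate each step by drawing uniformly from all $m$ half-edges, repeating the draw if it is not a possible partner. The first draws define independent copies $Z_i$ of $Z$ with $Z_i(0)=1$.

Call a vertex of degree greater than $\varepsilon\sqrt m+1$ a \emph{hub}. Drawing a free half-edge of a hub ends the current exploration, whether or not an earlier one ended at the same hub. By Lemma~\ref{reg}, there are w.o.p.\ $O(\varepsilon\sqrt m)$ steps. Apart from free half-edges of hubs, there are $O(\varepsilon\sqrt m)$ half-edges at exposed vertices. With probability $1-O(\varepsilon^2)$, none of these is drawn.

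On that event, $T_i$ is the corresponding hitting time of $Z_i$, and the open balls of radius $T_i$ around the $x_i$ are disjoint trees. In particular
\begin{equation}\label{DT}
D_{ij}\ge T_i+T_j .
\end{equation}
By Lemma~\ref{reg}, w.o.p.\ $Z_i$ either dies within $K$ steps or reaches $\varepsilon\sqrt m$ and survives. The first case has probability $\xi+o(1)$, and $I_i=\ind\{T_i<\infty\}$. As $\varepsilon$ is arbitrary, the assertions about the $I_i$ follow.

The martingale $1-\theta_n(-A-t)^{Z_i(t)}$ is at least $1-e^{-\varepsilon}$ at any time $t\le c_n-A$ at which $Z_i(t)\ge\varepsilon\sqrt m$. By Doob's inequality,
\begin{equation}\label{early}
\limsup_n\PP(T_i\le c_n-A)\le\frac{1-\theta(-A)}{1-e^{-\varepsilon}}+O(\varepsilon^2).
\end{equation}
Letting $A\to\infty$ and then $\varepsilon\to0$, and using \eqref{DT}, proves (i).

\medskip\noindent\emph{Proof of (ii) when $\alpha=\infty$.}
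The limit in \eqref{lap} does not depend on $x$. So $\PP(Z(c_n+s)<\delta\sqrt m)\to\theta(s)$ for every $\delta>0$. After reaching $\varepsilon\sqrt m$, the process $Z$ stays above $c\varepsilon\sqrt m$ w.o.p. Therefore its hitting time $T$ satisfies $\PP(T>c_n+s)\to\theta(s)$. This is also true when $c_n+s<0$, since then $\theta_n(s)>1-m^{-1/2}$. As $\PP(T=\infty)\to\xi$, the pair $(T-c_n,\ind\{T<\infty\})$ converges to $(Y,\ind\{Y<\infty\})$. Since the $T_i$ are nonnegative, both claims of (ii) will follow from \eqref{DT} and the bound
\[
D_{ij}\le T_i+T_j+o_P(1)\quad\text{outside an event of probability }O(\varepsilon^2).
\]

First note that, for fixed $\delta>0$, the distinct vertices hit by $\delta\sqrt m$ uniform draws have total degree $\gg\sqrt m$ in probability. It suffices to check this along subsequences. If $\Delta_n/\sqrt m\to\infty$, a vertex of maximum degree is hit w.h.p. If $\Delta_n=O(\sqrt m)$, the total degree has mean at least $c\delta\nu_n\sqrt m$. Its variance is at most $\Delta_n$ times its mean, because the events that different vertices are hit are negatively correlated. Chebyshev's inequality applies.

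Now run only the explorations from $x_i$ and $x_j$, and suppose that $T_i,T_j<\infty$. If they end at the same hub, then $D_{ij}=T_i+T_j$. Otherwise continue the second until it makes contact with the first. Let $\delta<\varepsilon/4$. The next $\delta\sqrt m$ steps take time $O(\delta/\varepsilon)$ w.h.p. Suppose no contact has occurred by then, and let $S^i,S^j$ be the numbers of tips of the two balls. Both are at least $\varepsilon\sqrt m/2$. All vertices drawn so far are exposed, so $S^i+S^j\gg\sqrt m$, and hence $S^iS^j\gg m$. Contact then occurs within $O_P(m/S^i)=o_P(S^j)$ further steps. These take time $O_P(m/(S^iS^j))=o_P(1)$. Letting $\delta\to0$ gives the bound.

\medskip\noindent\emph{Proof of (ii) when $\alpha<\infty$.}
Advance all $k$ tips simultaneously, and let $S^i(t)$ count the active descendants of $x_i$. By the coupling above and \eqref{early}, up to time $c_n-A$ these are the processes $Z_i$, outside an event whose probability tends to zero as $n\to\infty$ and then $A\to\infty$. By \eqref{lap}, the variables $e^{\alpha A}Z_i(c_n-A)/\sqrt m$ converge to independent copies of $W$. Write $W_i=e^{\alpha A}S^i(c_n-A)/\sqrt m$.

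Consider times $c_n+s$ with $-A\le s\le B$. Stop if the exposed vertices come to have more than $B'\sqrt m$ half-edges. Until then, the sum of their squared degrees is $O(\Delta_n\sqrt m)=o(m)$, and collisions occur at rate $O(1)$. So $S^i$ has drift $(\alpha+o(1))S^i+O(1)$. Its predictable quadratic variation grows at rate $O(\sqrt m\,\Delta_n)=o(m)$. The inequalities of Doob and Gronwall give, uniformly up to the stopping time,
\[
S^i(c_n+s)/\sqrt m=e^{\alpha s}W_i+o_P(1).
\]
The number of steps is then $O_P(\sqrt m)$, with a bound that does not depend on $B'$. So the probability of stopping is small for large $B'$.

Collisions between families $i$ and $j$ occur at rate
\[
\frac{2S^iS^j}{m-O(\sqrt m)}=2W_iW_je^{2\alpha s}+o_P(1).
\]
Let $D'_{ij}$ be twice the time of the first one. The $W_i$ are known at time $c_n-A$. Integrating the rates, the conditional probability at that time that $D'_{ij}>2c_n+y_{ij}$ for all $i<j$ is
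\[
\exp\Big(-\frac1\alpha\sum_{i<j}W_iW_j\big(e^{\alpha y_{ij}}-e^{-2\alpha A}\big)\Big)+o_P(1).
\]
Letting $A\to\infty$ gives $(D'_{ij}-2c_n)\tod(Y_i+Y_j+X_{ij})$. The convergence is joint with the $I_i$, because $I_i=0$ forces $W_i=0$ in the limit and both events have limiting probability $\xi$.

We pass from $D'_{ij}$ to $D_{ij}$ by a device from \cite{BH}. Always $D_{ij}\le D'_{ij}$. Equality holds if only $x_i$ and $x_j$ advance, and the computation above applies to that exploration as well. So $D_{ij}-2c_n$ and $D'_{ij}-2c_n$ are ordered and have the same limit law. Hence their arctangents differ by $o_P(1)$, which proves the convergence in (ii).

For the last assertion, note that $c_n\to\infty$ and $D_{ii'}+D_{j'j}\ge4c_n-O_P(1)$. If this sum is finite, then w.h.p.\ $I_i=I_j=1$, and then $D_{ij}=2c_n+O_P(1)$.

\medskip\noindent\emph{Proof of (iii).}
Up to an error that vanishes as $B\to\infty$, the variables in (ii) are functions of the state at time $c_n+B$. It suffices to show that, given this state, the probability of simplicity is as in \eqref{simple}, up to $o_P(1)$.

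The completed edges form a forest together with $O_P(1)$ further edges. The exposed vertices have total degree $O_P(\sqrt m)$. Hence
\[
\frac1m\Big(\sum_{v\text{ exposed}}d_v^2+\sum_{uv\text{ completed}}d_ud_v\Big)=O_P(\Delta_n/\sqrt m)=o_P(1).
\]
Each half-edge starts at most one step. So a constant times this quantity bounds the sum, over the steps so far, of the conditional probabilities of creating a loop or a parallel edge. It also bounds the expected number of future edges parallel to a completed one. Thus w.h.p.\ $G^*$ is simple if and only if the matching of the free half-edges is simple. That matching is a configuration model with maximum degree $o(\sqrt m)$ and with parameter $\nu_n+o_P(1)$, so \eqref{simple} applies to it. \qed

\subsection{Proof of Proposition~\ref{traps}.}\label{app:traps}

A specified set of $j=O(\log^3n)$ disjoint pairs of half-edges belongs to the matching with probability $(1+o(1))m^{-j}$. So expected numbers of traps can be computed as in the branching process, where half-edges are drawn independently and uniformly, provided that we exclude repeated vertices.

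\medskip\noindent\emph{The case $d\ge3$.}
Given $k$ vertices of degree $d$ form a proper tuple with probability $e^{-kdh}$, and $u_de^{-dh}\to\mu_M$. In an improper tuple, some centers are adjacent. Each edge between two centers costs a factor $O(1/n)$ and saves at most a factor $e^h\le n^{1/3}$. So improper tuples contribute $o(1)$.

\medskip\noindent\emph{The case $d=2$.}
There are $m\gamma_n$ half-edges at vertices of degree at least $3$. Follow one of them in the branching process. Vertices of degree $2$ occur at rate $q_1^{(n)}$, and the path ends independently at rate $\gamma_n$. The number of tips at each end has law $q^{(n)}$ conditioned to be at least $2$. Every path has two orientations, so the total mass of paths longer than $2h$ is
\[
\tfrac12m\gamma_ne^{-2\gamma_nh}\to\mu_M .
\]
Under the normalized measure, $k$ such paths have the stated law, with $O_P(\log n)$ interior vertices. These are uniform among the $u_2\ge cn$ vertices of degree $2$, so w.h.p.\ they are distinct. Two given ends coincide with probability $O(\Delta_n/m)$, which is $o(1)$ by Condition~\ref{c1}(i). Distinct traps share no edge, so an improper tuple must have two coinciding ends. The same computation shows that such tuples have mass $o(1)$.

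\medskip\noindent\emph{The case $d=1$.}
Two distinct traps have the same height, so neither lies below the tip of the other. If they overlap or share a tip, they therefore cover their whole component, which then has $O(\log^3n)$ edges. So distinct large traps always form a proper tuple.

A trap is specified by a half-edge $e$, a tree of height $H<h$ hanging from the vertex of $e$, and the length $\ell_e=h-H$. Let $y(t)=F_t(0)$ be the probability that $Z$, started from one particle, dies by time $t$. In the branching process $\PP(H\le h)=f_n(y(h))$ and $\PP(H+E\le h)=y(h)$. So the total mass is
\[
m\,\PP(H<h<H+E)=m\big(f_n(y(h))-y(h)\big)=my'(h).
\]
Since $y''=(f_n'(y)-1)y'$ and $my'(0)=u_1$,
\begin{equation}\label{yp}
my'(h)=u_1e^{-\gamma_nh}\exp\Big(-\int_0^h\big(f_n'(\xi_n)-f_n'(y(t))\big)dt\Big)\to\kappa e^{\gamma M},
\end{equation}
by the change of variable $y=y(t)$.

It remains to impose the size bound and exclude repeated vertices. By Lemma~\ref{reg}, finite trees with more than $\log^3n$ edges have mass $\Oinf$. Call a degree $j$ \emph{rare} if $u_j\le\sqrt n$. Obtain $\tilde f_n$ from $f_n$ by deleting the terms that come from rare degrees. The trees with no rare degree have mass $m\tilde y'(h)$, where $\tilde y'=\tilde f_n(\tilde y)-\tilde y$ and $\tilde y(0)=0$.

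On $[0,\xi_n]$, both $f_n-\tilde f_n$ and its derivative are $O(n^{-1/2})$, while $f_n'\le1$ and $f_n''\le C$. Hence $0\le y-\tilde y=O(hn^{-1/2})$ on $[0,h]$. The formula $y'(h)=y'(0)\exp\int_0^h(f_n'(y)-1)\,dt$ and its analogue for $\tilde y$ then give $\tilde y'(h)/y'(h)\to1$.

Finally, given the shapes of $k$ trees with no rare degree, their vertices are uniform in degree classes of size greater than $\sqrt n$. So a vertex is repeated with probability $O(\log^6n/\sqrt n)$. With \eqref{yp}, this shows that the expected number of proper $k$-tuples tends to $\mu_M^k$. \qed

\end{document}
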